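# Eilenberg–Watts and Ostrik theorems for arbitrary module categories over a locally compact quantum group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbb G$ be a locally compact quantum group. To every module $W^*$-category $\mathscr C$ over $\operatorname{Rep}(\mathbb G)$ we attach a $\mathbb G$-$W^*$-algebra $A$, unique up to equivariant Morita equivalence, such that module functors $\mathscr C\to\operatorname{Rep}^{\mathbb G}(M)$ correspond exactly to equivariant $M$-$A$-correspondences. We characterize intrinsically the module categories of the form $\operatorname{Rep}(A\rtimes\mathbb G)$ and of the form $\operatorname{Rep}^{\mathbb G}(A)$. The Eilenberg–Watts theorem remains true when $\operatorname{Rep}(\mathbb G)$ is replaced by the tensor category of equivariant bimodules over any nonzero $\mathbb G$-$W^*$-algebra. As applications, we classify fibre functors and prove a double commutant theorem.

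## 1. Introduction

Throughout, $\mathbb G$ is an arbitrary locally compact quantum group. For $\mathbb G$-$W^*$-algebras $M,N$, let $\operatorname{Corr}^{\mathbb G}(M,N)$ be the category of equivariant correspondences. Put
$$\operatorname{Rep}^{\mathbb G}(M)=\operatorname{Corr}^{\mathbb G}(M,\mathbb C),\qquad \mathscr R=\operatorname{Rep}(\mathbb G),$$
and let $L\in\mathscr R$ be the regular representation.

By a *category* we mean a $W^*$-category with direct sums, subobjects and a generator. *Functors* are normal $*$-functors. Module categories are right module categories, with an action $\triangleleft$ that is normal in each variable. All structure isomorphisms are unitary. The zero algebra is allowed.

### Previous results

De Ro [DR1] proved that
$$\operatorname{Corr}^{\mathbb G}(M,N)\to\operatorname{Fun}_{\mathscr R}\big(\operatorname{Rep}^{\mathbb G}(N),\operatorname{Rep}^{\mathbb G}(M)\big),\qquad \mathcal G\mapsto\mathcal G\boxtimes_N-,$$
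is an equivalence when $\mathbb G$ is compact. The strongest result known to us is his sequel [DR2]. It proves this for every $\mathbb G$, together with a version for the categories $\operatorname{Rep}(N\rtimes\mathbb G)$ and a dual version over $\operatorname{Rep}(\hat{\mathbb G})$. It also computes the Drinfeld centre of $\mathscr R$.

Those Eilenberg–Watts theorems concern module categories that are given in advance by an action. Reconstruction of an algebra from an abstract module category is due to Ostrik [Os] for fusion categories. It was carried out by De Commer–Yamashita [DCY] and Neshveyev [Ne] for compact quantum groups, and by Jones–Penneys [JP] and Sherman [Sh] for rigid $C^*$-tensor categories. These results use duals and semisimplicity, which are unavailable for noncompact $\mathbb G$.

### New results

For an $\mathscr R$-module category $\mathscr C$, let $\mathscr C_r$ be the full subcategory of subobjects of the objects $Z\triangleleft L$, $Z\in\mathscr C$. For example, $\operatorname{Rep}^{\mathbb G}(A)_r=\operatorname{Rep}(A\rtimes\mathbb G)$.

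Call a module functor $\Phi:\mathscr C\to\operatorname{Rep}^{\mathbb G}(A)$ a **realization** if

* **(a)** $\Phi(x)=0$ implies $x\triangleleft 1_L=0$, for every morphism $x$;
* **(b)** its restriction $\mathscr C_r\to\operatorname{Rep}(A\rtimes\mathbb G)$ is full and essentially surjective.

Call $\Phi$ **universal** if, for every $\mathbb G$-$W^*$-algebra $M$, the functor
$$\operatorname{Corr}^{\mathbb G}(M,A)\to\operatorname{Fun}_{\mathscr R}\big(\mathscr C,\operatorname{Rep}^{\mathbb G}(M)\big),\qquad\mathcal G\mapsto\mathcal G\boxtimes_A\Phi(-),\tag{EW}$$
is an equivalence.

**Theorem A.** *Let $\mathscr C$ be any $\mathscr R$-module category.*

1. *There are a $\mathbb G$-$W^*$-algebra $A$ and a realization $\Phi:\mathscr C\to\operatorname{Rep}^{\mathbb G}(A)$.*
2. *A module functor $\mathscr C\to\operatorname{Rep}^{\mathbb G}(N)$ is universal if and only if it is a realization.*
3. *Any two realizations differ, up to isomorphism, by fusion with an equivariant Morita equivalence.*

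Call $\mathscr C$ **reduced** if $\mathscr C=\mathscr C_r$ and the functor $-\triangleleft L$ is faithful. Call it **saturated** if $Z\mapsto Z\triangleleft-$ is an equivalence $\mathscr C\to\operatorname{Fun}_{\mathscr R}(\mathscr R_r,\mathscr C)$.

**Theorem B (Ostrik theorem).**

1. *The assignment $A\mapsto\operatorname{Rep}(A\rtimes\mathbb G)$ is a biequivalence from the bicategory of $\mathbb G$-$W^*$-algebras and equivariant correspondences onto the 2-category of reduced $\mathscr R$-module categories.*
2. *The assignment $A\mapsto\operatorname{Rep}^{\mathbb G}(A)$ is a biequivalence from the same bicategory onto the 2-category of saturated $\mathscr R$-module categories.*
3. *Let $\mathscr C$ be any module category, and let $X$ be an object such that $X\triangleleft L$ generates $\mathscr C_r$. Then there is a realization with $\Phi(X)\cong L^2(A)$. This condition determines $A$ up to equivariant isomorphism.*

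The base tensor category can also be changed.

**Theorem C.** *Let $D\neq0$ be a $\mathbb G$-$W^*$-algebra, let $\mathscr T=\operatorname{Corr}^{\mathbb G}(D,D)$, and let $\mathscr C$ be any $\mathscr T$-module category. There are a $\mathbb G$-$W^*$-algebra $A$ and a module functor $\Phi:\mathscr C\to\operatorname{Corr}^{\mathbb G}(A,D)$ such that, for every $M$,*
$$\operatorname{Corr}^{\mathbb G}(M,A)\to\operatorname{Fun}_{\mathscr T}\big(\mathscr C,\operatorname{Corr}^{\mathbb G}(M,D)\big),\qquad\mathcal G\mapsto\mathcal G\boxtimes_A\Phi(-),$$
*is an equivalence.*

*If $\mathscr C$ is a full module subcategory of $\operatorname{Corr}^{\mathbb G}(N,D)$ containing an object on which $N$ acts faithfully, one can take $A=N$ and let $\Phi$ be the inclusion.*

The two $\operatorname{Rep}(\mathbb G)$-module theorems of [DR2] are the cases of Theorem A(2) in which the functor is the identity of $\operatorname{Rep}^{\mathbb G}(N)$ or the inclusion of $\operatorname{Rep}(N\rtimes\mathbb G)$. They give the statements about morphism categories in Theorem B. What is new is the reconstruction of $A$, the exact criterion for (EW) with an arbitrary source, the description of the two essential images, and the change of base. Our proofs of Theorems A–C do not use [DR2]. Section 7 gives two applications.

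## 2. Preliminaries

**Categories.** An object is a generator if every object embeds isometrically in a direct sum of copies of it. We use the following standard facts [GLR, Ri].

* Every category has a faithful functor to $\operatorname{Hilb}$.
* A natural transformation defined on a full subcategory containing a generator extends uniquely to the whole category.

In particular, let $\omega$ be a functor to $\operatorname{Hilb}$ and $X$ a generator. Evaluation at $X$ identifies the natural endomorphisms of $\omega$ with the von Neumann algebra $\omega(\operatorname{End}X)'$, and evaluation at any other object is normal.

We suppress associativity and unit constraints. For a module functor $F$, we usually identify $F(Z\triangleleft K)$ with $F(Z)\triangleleft K$.

**Quantum groups** [KV]. We follow the conventions of [DR1]. Put $H=L^2(\mathbb G)$. The multiplicative unitaries
$$V\in L^\infty(\hat{\mathbb G})'\bar\otimes L^\infty(\mathbb G),\qquad W\in L^\infty(\mathbb G)\bar\otimes L^\infty(\hat{\mathbb G})$$
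satisfy $\Delta(x)=V(x\otimes1)V^*=W^*(1\otimes x)W$, and their slices generate the indicated algebras. We have $L^\infty(\mathbb G)\cap L^\infty(\hat{\mathbb G})'=\mathbb C$. There is a self-adjoint unitary $u$ with $uL^\infty(\mathbb G)u=L^\infty(\mathbb G)'$ and $(u\otimes1)V(u\otimes 1)=W_{21}$.

A representation $K$ is given by a unitary $U=U_K\in B(K)\bar\otimes L^\infty(\mathbb G)$ with
$$W_{23}^*U_{13}W_{23}=U_{12}U_{13}=V_{23}U_{12}V_{23}^*.\tag{2.1}$$
The tensor product $K\otimes K'$ carries $U_{K,13}U_{K',23}$. We take $L=(H,V)$, so that $\operatorname{End}(L)=L^\infty(\hat{\mathbb G})$.

Write $|K|$ for the space $K$ with the trivial representation. Equation (2.1) gives the Fell absorption isomorphisms in $\mathscr R$:
$$U_K:K\otimes L\to|K|\otimes L,\qquad \theta_K=(u\otimes1)U_{K,21}^*(u\otimes1):L\otimes K\to L\otimes|K|.\tag{2.2}$$
The slices $(\mathrm{id}\otimes\mu)(\theta_L)$ generate $L^\infty(\mathbb G)'$.

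By (2.2), $\mathscr C_r$ is a module subcategory of $\mathscr C$, and $(\mathscr C_r)_r=\mathscr C_r$. If $X$ generates $\mathscr C$, then $X\triangleleft L$ generates $\mathscr C_r$. Module functors preserve these subcategories.

**Actions.** For an action $\alpha:A\to A\bar\otimes L^\infty(\mathbb G)$, the crossed product is generated by $\alpha(A)$ and $1\otimes L^\infty(\hat{\mathbb G})'$. It satisfies ([Va, §2]; see [DR1, §2.2] for these conventions)
$$A\rtimes\mathbb G=\{z\in A\bar\otimes B(H):(\alpha\otimes\mathrm{id})(z)=W_{23}^*z_{13}W_{23}\},\tag{2.3}$$
$$(A\rtimes\mathbb G)\cap(A\bar\otimes L^\infty(\mathbb G))=\alpha(A).\tag{2.4}$$
The second identity expresses that $\alpha(A)$ is the fixed point algebra of the dual action.

Objects of $\operatorname{Rep}^{\mathbb G}(A)$ are triples $(\mathcal H,\pi,U)$, with $\pi$ normal and unital and $(\pi\otimes\mathrm{id})\alpha(a)=U(\pi(a)\otimes1)U^*$. The normal representations of $A\rtimes\mathbb G$ form a full subcategory [DR1, §3]. The object $\mathcal H\otimes L$ belongs to it, through the representation
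$$\kappa_{\mathcal H}(z)=U^*(\pi\otimes\mathrm{id})(z)U.$$
Thus $\mathcal H\otimes L$ generates $\operatorname{Rep}(A\rtimes\mathbb G)$ exactly when $\pi$ is faithful.

**Correspondences** [DCDR, §5]. An object of $\operatorname{Corr}^{\mathbb G}(M,N)$ is an object of $\operatorname{Rep}^{\mathbb G}(M)$ with a commuting normal unital right action $\rho$ of $(N,\beta)$ such that
$$(\rho\otimes R)\beta(n)=U^*(\rho(n)\otimes1)U.\tag{2.5}$$
Here $R$ is the unitary antipode. Connes fusion makes these categories into a bicategory. Its units are the spaces $L^2(N)$ with their canonical implementations $U_N$, and fusion over $\mathbb C$ is the tensor product. The invertible correspondences are the Morita equivalences: those whose two actions are faithful and are each other's commutants.

The following lemma removes a copy of $L$. This use of Fell absorption follows [DR1, DR2].

**Lemma 2.1.** *For every $\mathscr R$-module category $\mathscr C$, restriction*
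$$\operatorname{Fun}_{\mathscr R}(\mathscr C,\operatorname{Rep}^{\mathbb G}(M))\to\operatorname{Fun}_{\mathscr R}(\mathscr C_r,\operatorname{Rep}^{\mathbb G}(M))$$
*is fully faithful.*

*Proof.* Let $F,F'$ be module functors on $\mathscr C$, and let $s$ be a module transformation between their restrictions. Any extension $t$ must satisfy $t_Z\otimes1=s_{Z\triangleleft L}$, so it is unique.

By naturality, $s_{Z\triangleleft L}:F(Z)\otimes H\to F'(Z)\otimes H$ commutes with $1\otimes L^\infty(\hat{\mathbb G})$. The components of $s$ at $Z\triangleleft L\triangleleft L$ and at $Z\triangleleft L\triangleleft|L|$ both equal $s_{Z\triangleleft L}\otimes1$. Naturality for $1_Z\triangleleft\theta_L$ therefore shows that $s_{Z\triangleleft L}$ commutes with $1\otimes L^\infty(\mathbb G)'$.

The algebras $L^\infty(\hat{\mathbb G})$ and $L^\infty(\mathbb G)'$ generate $B(H)$. Hence $s_{Z\triangleleft L}=t_Z\otimes1$ for a unique operator $t_Z$. It is $M$-linear, equivariant and natural in $Z$, because $s_{Z\triangleleft L}$ is. For $Z\in\mathscr C_r$ it equals $s_Z$.

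Naturality for the morphisms $L\to|K|\otimes L$, $\eta\mapsto\xi\otimes\eta$, gives $s_{Z\triangleleft|K|\triangleleft L}=t_Z\otimes1\otimes1$. Naturality for $1_Z\triangleleft U_K$ then gives
$$t_{Z\triangleleft K}\otimes1=U_{K,23}^*(t_Z\otimes1\otimes1)U_{K,23}=t_Z\otimes1\otimes1.$$
So $t$ is a module transformation. ∎

## 3. Reconstruction of the action

We first map $\mathscr C$ to $\mathscr R$, and then recover the algebra as an algebra of natural endomorphisms.

**Proposition 3.1.** *Every $\mathscr R$-module category $\mathscr C$ has a module functor $\Omega:\mathscr C\to\mathscr R$ such that $\Omega(x)=0$ if and only if $x\triangleleft1_L=0$.*

*Proof.* Choose a faithful functor $f:\mathscr C\to\operatorname{Hilb}$ and put
$$\Omega(Z)=f(Z\triangleleft L),\qquad\Omega(x)=f(x\triangleleft1_L).$$
The formula $\lambda_Z(y)=f(1_Z\triangleleft y)$ defines a normal unital representation of $L^\infty(\hat{\mathbb G})$ on $\Omega(Z)$. Hence $U_Z=(\lambda_Z\otimes\mathrm{id})(W_{21})$ is a representation of $\mathbb G$. Each $\Omega(x)$ is an intertwiner, so $\Omega$ is a functor to $\mathscr R$ with the required kernel.

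Regard a vector $\xi\in K$ as a morphism $\mathbb C\to|K|$. By normality, $\zeta\otimes\xi\mapsto f(1_Y\triangleleft\xi)\zeta$ is a unitary $f(Y)\otimes K\to f(Y\triangleleft|K|)$. It is natural in $Y$ and in the Hilbert space $K$, and multiplicative in $K$. Under this identification,
$$f(1_Z\triangleleft y)=(\lambda_Z\otimes\mathrm{id})(y)\quad\text{for }y\in\operatorname{End}(L\otimes|K|)=L^\infty(\hat{\mathbb G})\bar\otimes B(K).\tag{3.1}$$
Indeed, this holds for elementary tensors, and both sides are normal.

Let $v_K=\Sigma U_K:K\otimes L\to L\otimes|K|$, where $\Sigma$ is the flip. Define unitaries
$$T_{Z,K}=f(1_Z\triangleleft v_K):\Omega(Z\triangleleft K)\to\Omega(Z)\otimes K.$$
They are natural in both variables. They are unital and associative, since $v_{\mathbb C}=1$ and $v_{K\otimes K'}=(v_K\otimes1)(1\otimes v_{K'})$.

It remains to check equivariance. By (3.1),
$$T_{Z,K}\,\lambda_{Z\triangleleft K}(y)\,T_{Z,K}^*=(\lambda_Z\otimes\mathrm{id})\big(U_{K,21}(y\otimes1)U_{K,21}^*\big).$$
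Relabelling the legs in (2.1) gives $U_{K,21}W_{31}U_{K,21}^*=W_{31}U_{K,23}$. Therefore
$$(T_{Z,K}\otimes1)\,U_{Z\triangleleft K}\,(T_{Z,K}^*\otimes1)=(\lambda_Z\otimes\mathrm{id}\otimes\mathrm{id})(W_{31}U_{K,23})=U_{Z,13}U_{K,23}.\qquad∎$$

Now let $\Omega:\mathscr C\to\mathscr R$ be any module functor. Write $\Omega(Z)=(\omega(Z),U_Z)$, where $\omega$ takes values in $\operatorname{Hilb}$. Define
$$A_\Omega=\{a\in\operatorname{Nat}(\omega,\omega):a_{Z\triangleleft K}=a_Z\otimes1_K\text{ for all }Z,K\}.$$
This is a von Neumann algebra. It has normal representations $\pi_Z(a)=a_Z$, and $\pi_X$ is faithful when $X$ is a generator.

**Proposition 3.2.** *There is an action $\alpha$ of $\mathbb G$ on $A=A_\Omega$ for which $\Phi_\Omega(Z)=(\omega(Z),\pi_Z,U_Z)$ defines a module functor $\mathscr C\to\operatorname{Rep}^{\mathbb G}(A)$ satisfying (b).*

*Proof.* Fix a generator $X$ of $\mathscr C$, and write $\Phi=\Phi_\Omega$.

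*Step 1: a slice argument.* Let $S$ be a von Neumann algebra. Suppose that $z_Z\in B(\omega(Z))\bar\otimes S$ is natural in $Z$ and satisfies $z_{Z\triangleleft K}=(z_Z)_{13}$. For each $\mu\in S_*$, the family $(\mathrm{id}\otimes\mu)(z_Z)$ belongs to $A$. By the slice map theorem, $z_X=(\pi_X\otimes\mathrm{id})(z)$ for a unique $z\in A\bar\otimes S$. Comparing slices gives $z_Z=(\pi_Z\otimes\mathrm{id})(z)$ for every $Z$.

*Step 2: the action.* For $a\in A$, the family $U_Z(a_Z\otimes1)U_Z^*$ satisfies the hypotheses of Step 1, since $U_{Z\triangleleft K}=U_{Z,13}U_{K,23}$. It defines $\alpha(a)\in A\bar\otimes L^\infty(\mathbb G)$. The map $\alpha$ is an action, because the representation $U_X$ implements it in the faithful representation $\pi_X$.

By construction, $\Phi(Z)\in\operatorname{Rep}^{\mathbb G}(A)$. The operators $\omega(x)$ and the module constraints of $\Omega$ are $A$-linear, so $\Phi$ is a module functor.

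*Step 3: the commutant.* Put $Y=X\triangleleft L$ and $\kappa=\kappa_{\Phi(X)}$. We claim that
$$\Phi(\operatorname{End}Y)=\kappa(A\rtimes\mathbb G)'=\operatorname{End}\Phi(Y).\tag{3.2}$$
The left side is a von Neumann algebra contained in the right side. So it suffices to show that every $n\in\Phi(\operatorname{End}Y)'$ lies in $\kappa(A\rtimes\mathbb G)$.

Since $Y$ generates $\mathscr C_r$, the operator $n$ extends to a natural endomorphism of $\omega|_{\mathscr C_r}$. For $Z\in\mathscr C$, put
$$z_Z=U_Z\,n_{Z\triangleleft L}\,U_Z^*\in B(\omega(Z)\otimes H).$$
This family is natural in $Z$. Naturality of $n$, first for $1_Z\triangleleft U_K$ and then for the morphisms $L\to|K|\otimes L$ used in Lemma 2.1, gives
$$U_{K,23}\,n_{Z\triangleleft K\triangleleft L}\,U_{K,23}^*=n_{Z\triangleleft|K|\triangleleft L}=(n_{Z\triangleleft L})_{13}.$$
Conjugating by $U_{Z,13}$ yields $z_{Z\triangleleft K}=(z_Z)_{13}$. By Step 1, the family comes from some $z\in A\bar\otimes B(H)$.

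The operator $n=n_Y$ commutes with $1\otimes L^\infty(\hat{\mathbb G})$, so $n_{13}$ commutes with $W_{23}$. With $U=U_X$, equation (2.1) gives
$$W_{23}^*(z_X)_{13}W_{23}=U_{12}U_{13}\,n_{13}\,U_{13}^*U_{12}^*=U_{12}(z_X)_{13}U_{12}^*.$$
As $\pi_X$ is faithful, this says $W_{23}^*z_{13}W_{23}=(\alpha\otimes\mathrm{id})(z)$. By (2.3), $z\in A\rtimes\mathbb G$. Since $n=\kappa(z)$, the claim follows.

*Step 4: conclusion.* The object $\Phi(Y)$ generates $\operatorname{Rep}(A\rtimes\mathbb G)$, because $\pi_X$ is faithful. By (3.2), for every set $I$ the normal homomorphism
$$\operatorname{End}\Big(\bigoplus_IY\Big)\to\operatorname{End}\Big(\bigoplus_I\Phi(Y)\Big)$$
is surjective. Taking corners shows that $\Phi$ is full on $\mathscr C_r$. Lifting projections shows that it is essentially surjective onto $\operatorname{Rep}(A\rtimes\mathbb G)$. ∎

Applying Proposition 3.2 to the functor of Proposition 3.1 proves **Theorem A(1)**.

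## 4. The universal property

Let $\Phi:\mathscr C\to\operatorname{Rep}^{\mathbb G}(N)$ be any realization. We show that it is universal.

**The functor (EW) is fully faithful.** First suppose that $\Phi$ is the identity of $\operatorname{Rep}^{\mathbb G}(N)$. Here we argue as in [DR1]. Let $t:\mathcal G\boxtimes_N-\to\mathcal G'\boxtimes_N-$ be a module transformation, and put $x=t_{L^2(N)}:\mathcal G\to\mathcal G'$. This map is $M$-linear and equivariant.

For $n\in N$, the operator $U_N^*(\rho_N(n)\otimes1)U_N=(\rho_N\otimes R)\beta(n)$ is an endomorphism of $L^2(N)\otimes L$. By naturality, $x\otimes1$ intertwines $(\rho_{\mathcal G}\otimes R)\beta(n)$ and $(\rho_{\mathcal G'}\otimes R)\beta(n)$. By (2.5) and equivariance, $x$ is right $N$-linear.

The transformations $t$ and $x\boxtimes1$ agree on the generator $L^2(N)\otimes L$ of $\operatorname{Rep}(N\rtimes\mathbb G)$. By Lemma 2.1 they agree everywhere. Clearly $x$ is unique.

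For general $\Phi$, consider the chain
$$\begin{aligned}\operatorname{Corr}^{\mathbb G}(M,N)&\to\operatorname{Fun}_{\mathscr R}(\operatorname{Rep}^{\mathbb G}(N),\operatorname{Rep}^{\mathbb G}(M))\\&\to\operatorname{Fun}_{\mathscr R}(\operatorname{Rep}(N\rtimes\mathbb G),\operatorname{Rep}^{\mathbb G}(M))\to\operatorname{Fun}_{\mathscr R}(\mathscr C_r,\operatorname{Rep}^{\mathbb G}(M)).\end{aligned}$$
The first arrow is fully faithful by the above, and the second by Lemma 2.1. The third is fully faithful because it is precomposition with a full, essentially surjective module functor. The composite equals (EW) followed by restriction to $\mathscr C_r$. By Lemma 2.1 again, (EW) is fully faithful.

**The functor (EW) is essentially surjective.** Let $F:\mathscr C\to\operatorname{Rep}^{\mathbb G}(M)$ be a module functor. Forget the algebra actions and form $\Omega=\Phi\oplus F:\mathscr C\to\mathscr R$. Put $B=A_\Omega$ and $\Psi=\Phi_\Omega$.

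The projections $p,q$ onto the two summands are $\mathbb G$-invariant elements of $B$. The actions of $N$ and $M$ define normal unital equivariant homomorphisms
$$N\to pBp,\qquad M\to qBq.$$
Let $X$ generate $\mathscr C$, and put $Y=X\triangleleft L$.

*The map $N\to pBp$ is an isomorphism.* Write $\Phi(X)=(\mathcal H,\pi,U)$. By (b), $\mathcal H\otimes L$ generates $\operatorname{Rep}(N\rtimes\mathbb G)$. So $\pi$ is faithful, and the map is injective.

Let $b\in pBp$, and view $b_X$ as an operator on $\mathcal H$. Then $b_X\otimes1=b_Y$ commutes with $\Phi(\operatorname{End}Y)$, which equals $\kappa_{\mathcal H}(N\rtimes\mathbb G)'$ by (b). Hence
$$U(b_X\otimes1)U^*\in(\pi\otimes\mathrm{id})(N\rtimes\mathbb G).$$
This operator also lies in $B(\mathcal H)\bar\otimes L^\infty(\mathbb G)$. By (2.4) it equals $(\pi\otimes\mathrm{id})\beta(n)$ for some $n\in N$. Thus $b_X=\pi(n)$, which proves surjectivity.

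*The projection $p$ has central support $1$.* Let $e\in B$ be a central projection with $ep=0$. The operator $U_{\Psi(X)}^*(e_X\otimes1)U_{\Psi(X)}$ commutes with $\kappa_{\Psi(X)}(B\rtimes\mathbb G)$. By Proposition 3.2 it equals $\Psi(x)$ for some $x\in\operatorname{End}Y$. It vanishes on the range of $p_X\otimes1$, so $\Phi(x)=0$. By (a), $x\triangleleft1_L=0$. Therefore $\Psi(x)\otimes1=0$, and $e=0$.

It follows that $\mathcal E=pL^2(B)\in\operatorname{Corr}^{\mathbb G}(N,B)$ is a Morita equivalence. Put $\mathcal F=qL^2(B)\in\operatorname{Corr}^{\mathbb G}(M,B)$. The unit constraint of fusion restricts to isomorphisms of module functors
$$\mathcal E\boxtimes_B\Psi\cong\Phi,\qquad\mathcal F\boxtimes_B\Psi\cong F.$$
Hence $F\cong(\mathcal F\boxtimes_B\mathcal E^{-1})\boxtimes_N\Phi$. So every realization is universal.

**End of the proof of Theorem A.** Suppose that $\Phi$ and $\Phi'$ are both universal. Then $\Phi'\cong\mathcal G\boxtimes\Phi$ and $\Phi\cong\mathcal G'\boxtimes\Phi'$ for some $\mathcal G,\mathcal G'$. Full faithfulness of (EW) shows that $\mathcal G$ and $\mathcal G'$ are mutually inverse. This proves (3).

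It also shows that every universal functor is isomorphic to a realization followed by a module equivalence. Such a functor is again a realization, which completes (2). ∎

## 5. Proof of Theorem B

The identity of $\operatorname{Rep}^{\mathbb G}(N)$ and the inclusion of $\operatorname{Rep}(N\rtimes\mathbb G)$ are realizations. Also, every module functor $\operatorname{Rep}(N\rtimes\mathbb G)\to\operatorname{Rep}^{\mathbb G}(M)$ takes values in $\operatorname{Rep}(M\rtimes\mathbb G)$. By Theorem A, the assignments in (1) and (2) are therefore equivalences on morphism categories. It remains to find their essential images.

**(1)** The category $\operatorname{Rep}(A\rtimes\mathbb G)$ is reduced. Conversely, if $\mathscr C$ is reduced, a realization is faithful by (a). By (b), it is an equivalence onto $\operatorname{Rep}(A\rtimes\mathbb G)$.

**(2)** Universality of the inclusion $\mathscr R_r\subset\operatorname{Rep}^{\mathbb G}(\mathbb C)$ says precisely that every $\operatorname{Rep}^{\mathbb G}(A)$ is saturated.

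Conversely, let $\mathscr C$ be saturated, with realization $\Phi$. Since $L$ generates $\mathscr R_r$, the functor $-\triangleleft L$ is faithful. So $\Phi$ restricts to an equivalence $\mathscr C_r\simeq\operatorname{Rep}(A\rtimes\mathbb G)$. Module functors out of $\mathscr R_r$ take values in these subcategories. Hence postcomposition with $\Phi$ is an equivalence
$$\operatorname{Fun}_{\mathscr R}(\mathscr R_r,\mathscr C)\to\operatorname{Fun}_{\mathscr R}(\mathscr R_r,\operatorname{Rep}^{\mathbb G}(A)).$$
Saturation of both categories identifies this functor with $\Phi$. Thus $\Phi$ is an equivalence.

**(3)** Start with any realization $\Phi:\mathscr C\to\operatorname{Rep}^{\mathbb G}(A)$, and write $\Phi(X)=(\mathcal H,\pi,U)$. By (b), $\mathcal H\otimes L$ generates $\operatorname{Rep}(A\rtimes\mathbb G)$, so $\pi$ is faithful. Let $N=(\pi(A)')^{\mathrm{op}}$, with its tautological right action $\rho$ on $\mathcal H$.

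Since $U(\pi(A)\otimes1)U^*\subset\pi(A)\bar\otimes L^\infty(\mathbb G)$, the operator $U^*(\rho(n)\otimes1)U$ commutes with $\pi(A)\otimes1$. So (2.5) defines an injective normal unital homomorphism $\beta:N\to N\bar\otimes L^\infty(\mathbb G)$. It is an action, because $U$ is a representation and $\Delta^{\mathrm{op}}R=(R\otimes R)\Delta$.

Now $\mathcal H$ is an equivariant Morita equivalence between $A$ and $N$. The functor $\mathcal H^{-1}\boxtimes_A\Phi$ is a realization sending $X$ to $L^2(N)$.

For uniqueness, suppose that two realizations send $X$ to $L^2(A)$ and $L^2(A')$. The Morita equivalence $\mathcal G\in\operatorname{Corr}^{\mathbb G}(A',A)$ relating them is then isomorphic to $L^2(A')$ in $\operatorname{Rep}^{\mathbb G}(A')$. Its right action therefore has the form $\rho_{A'}\circ\varphi$ for an isomorphism $\varphi:A\to A'$. By (2.5), $\varphi$ is equivariant. ∎

**Remark 5.1.** The trivial representation belongs to $\mathscr R_r$ exactly when $\mathbb G$ is compact [DR1, §4]. In that case every module category is both reduced and saturated. For every noncompact $\mathbb G$, the category $\mathscr R$ is saturated but not reduced, and $\mathscr R_r$ is reduced but not saturated.

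**Example 5.2.** Faithfulness of $-\triangleleft L$ does not follow from $\mathscr C=\mathscr C_r$. Take $\mathbb G=\mathbb Z$. Write $K=K_p\oplus K_c$, where $K_p$ is the closed span of the eigenvectors. Then
$$(K\otimes K')_p=K_p\otimes K'_p,\qquad(K\otimes K')_c=(K\otimes K'_c)\oplus(K_c\otimes K'_p).$$
These equalities make $\mathscr C=\operatorname{Hilb}\times\operatorname{Hilb}$ a module category under
$$(\mathcal H_0,\mathcal H_1)\triangleleft K=\big(\mathcal H_0\otimes K,\ (\mathcal H_0\otimes K_c)\oplus(\mathcal H_1\otimes K_p)\big).$$
The object $(\mathbb C,0)\triangleleft L$ generates $\mathscr C$, whereas $(0,\mathbb C)\triangleleft L=0$. So $\mathscr C$ embeds in no $\operatorname{Rep}^{\mathbb G}(A)$ as a module category. Theorem A still applies to it.

## 6. Proof of Theorem C

In this section fusion is written as juxtaposition. Put
$$\mathscr P=\operatorname{Corr}^{\mathbb G}(D,\mathbb C),\qquad\mathscr Q=\operatorname{Corr}^{\mathbb G}(\mathbb C,D).$$
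The letters $P,Q,T,K$ denote objects of $\mathscr P,\mathscr Q,\mathscr T,\mathscr R$, respectively. Thus $PQ\in\mathscr T$ and $QP\in\mathscr R$. Let $P_0\in\mathscr P$ and $Q_0\in\mathscr Q$ be $L^2(D)$ with one of its two actions forgotten. Then $Q_0P_0=L^2(D)\ne0$.

For a $\mathscr T$-module category $\mathscr C$, put $\mathscr C^\sharp=\operatorname{Fun}_{\mathscr T}(\mathscr Q,\mathscr C)$. Let $\mathscr R$ act on it by $(E\triangleleft K)(Q)=E(KQ)$. Direct sums and subobjects in $\mathscr C^\sharp$ are formed pointwise. Evaluation at a generator of $\mathscr Q$ identifies its morphism spaces with $\sigma$-weakly closed subspaces of morphism spaces of $\mathscr C$.

For $Z\in\mathscr C$ and $P\in\mathscr P$, define $[Z,P]\in\mathscr C^\sharp$ by $[Z,P](Q)=Z\triangleleft PQ$. Then
$$[Z\triangleleft T,P]=[Z,TP],\qquad[Z,PK]=[Z,P]\triangleleft K.\tag{6.1}$$
Let $\mathscr C^\flat\subset\mathscr C^\sharp$ be the full subcategory of subobjects of the $[Z,P]$. It is an $\mathscr R$-module category. A generator is obtained by taking $Z$ and $P$ to be generators.

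**Lemma 6.1.** *The $\mathscr R$-module functor*
$$\iota:\operatorname{Rep}^{\mathbb G}(M)\to\operatorname{Corr}^{\mathbb G}(M,D)^\sharp,\qquad\iota(X)(Q)=X\otimes Q,$$
*is fully faithful.*

*Proof.* It is faithful because $Q_0\neq0$. Let $s:\iota(X)\to\iota(X')$ be a morphism. Call $K\in\mathscr R$ *good* if there is a morphism $\sigma_K:X\otimes K\to X'\otimes K$ in $\operatorname{Rep}^{\mathbb G}(M)$ with $s_{KQ}=\sigma_K\otimes1_Q$ for all $Q$.

The morphisms $\sigma_K$ are unique and natural in good $K$. Subobjects of good objects are good. If $K$ is good, then so is $KK'$, with $\sigma_{KK'}=\sigma_K\otimes1$.

Each $QP$ is good, because $s_{QPQ'}=s_Q\boxtimes1_{PQ'}$. By (2.2), every object of $\mathscr R_r$ embeds in some $(KLQ_0)P_0$, and hence is good. Apply Lemma 2.1 to the functors $X\otimes-$ and $X'\otimes-$ on $\mathscr R$. It gives a morphism $t:X\to X'$ with $\sigma_K=t\otimes1_K$ for all $K\in\mathscr R_r$.

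For any $Q$ we have $QP_0L\in\mathscr R_r$, so
$$s_Q\boxtimes1_{P_0LQ_0}=s_{(QP_0L)Q_0}=(t\otimes1_Q)\boxtimes1_{P_0LQ_0}.$$
On underlying Hilbert spaces, fusion with $P_0LQ_0$ is tensoring with $H\otimes L^2(D)$. Hence $s_Q=t\otimes1_Q$. ∎

Put $\mathscr E_M=\operatorname{Fun}_{\mathscr R}(\mathscr P,\operatorname{Rep}^{\mathbb G}(M))$, with $\mathscr T$ acting by $(E\triangleleft T)(P)=E(TP)$. By Theorem A,
$$j_M:\operatorname{Corr}^{\mathbb G}(M,D)\to\mathscr E_M,\qquad j_M(Z)(P)=ZP,$$
is an equivalence of $\mathscr T$-module categories.

**Proposition 6.2.** *The functor*
$$\Gamma:\operatorname{Fun}_{\mathscr R}(\mathscr C^\flat,\operatorname{Rep}^{\mathbb G}(M))\to\operatorname{Fun}_{\mathscr T}(\mathscr C,\mathscr E_M),\qquad\Gamma(S)(Z)(P)=S[Z,P],$$
*is an equivalence.*

*Proof.* The functor is well defined by (6.1). It is faithful because a generator of $\mathscr C^\flat$ has the form $[Z,P]$.

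*Fullness.* A morphism $\Gamma(S)\to\Gamma(S')$ is a family $s_{Z,P}:S[Z,P]\to S'[Z,P]$, natural in $Z$ and $P$, with
$$s_{Z\triangleleft T,P}=s_{Z,TP},\qquad s_{Z,PK}=s_{Z,P}\otimes1_K.\tag{6.2}$$
We must show that it is natural for every morphism $g:[Z,P]\to[Z',P']$ of $\mathscr C^\flat$.

Put $K=Q_0P_0$. By (6.1) and (6.2),
$$[Z,P]\triangleleft K=[Z\triangleleft PQ_0,P_0],\qquad s_{Z,P}\otimes1_K=s_{Z\triangleleft PQ_0,P_0}.$$
Since $g$ is a $\mathscr T$-module transformation, $g_{Q_0P_0Q}=g_{Q_0}\triangleleft1_{P_0Q}$. In other words,
$$g\triangleleft1_K=[g_{Q_0},1_{P_0}],$$
where $g_{Q_0}$ is a morphism of $\mathscr C$. Naturality of $s$ in its first variable gives
$$\big(S'(g)s_{Z,P}\big)\otimes1_K=\big(s_{Z',P'}S(g)\big)\otimes1_K.$$
As $K\neq0$, we can cancel $1_K$. So $s$ extends to a natural transformation $S\to S'$. It is a module transformation by (6.2), since this can be checked on a generator.

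*Essential surjectivity.* It suffices to obtain $j_MF$ for every module functor $F:\mathscr C\to\operatorname{Corr}^{\mathbb G}(M,D)$. Postcomposition with $F$ is an $\mathscr R$-module functor $F^\sharp:\mathscr C^\sharp\to\operatorname{Corr}^{\mathbb G}(M,D)^\sharp$. The constraints $F(Z\triangleleft PQ)\cong F(Z)PQ$ give unitaries
$$F^\sharp[Z,P]\cong\iota(F(Z)P).\tag{6.3}$$
They are natural in $Z$ and $P$. By associativity of the constraints of $F$, they are compatible with both identities in (6.1).

By Lemma 6.1, $\iota$ is a module equivalence onto its essential image, and that image is closed under subobjects. By (6.3), it contains $F^\sharp(\mathscr C^\flat)$. So $S=\iota^{-1}F^\sharp|_{\mathscr C^\flat}$ is an $\mathscr R$-module functor, and (6.3) gives $\Gamma(S)\cong j_MF$. ∎

**Proof of Theorem C.** By Theorem A, choose a universal functor $\Phi^\flat:\mathscr C^\flat\to\operatorname{Rep}^{\mathbb G}(A)$. Put $\Phi=j_A^{-1}\Gamma(\Phi^\flat)$, so that $\Phi(Z)P\cong\Phi^\flat[Z,P]$. Associativity of fusion gives isomorphisms
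$$j_M\circ(\mathcal G\boxtimes_A\Phi)\cong\Gamma(\mathcal G\boxtimes_A\Phi^\flat),$$
natural in $\mathcal G$. The functors $j_M$, $\Gamma$ and $\mathcal G\mapsto\mathcal G\boxtimes_A\Phi^\flat$ are equivalences. Hence so is $\mathcal G\mapsto\mathcal G\boxtimes_A\Phi$.

Now suppose that $\mathscr C\subset\operatorname{Corr}^{\mathbb G}(N,D)$ is a full module subcategory, and that $N$ acts faithfully on $Z_0\in\mathscr C$. Then $[Z,P]=\iota(ZP)$. So $\iota^{-1}$ identifies $\mathscr C^\flat$ with a full module subcategory of $\operatorname{Rep}^{\mathbb G}(N)$. This subcategory contains the generator $Z_0P_0L$ of $\operatorname{Rep}(N\rtimes\mathbb G)$, so $\iota^{-1}$ is a realization. With $\Phi^\flat=\iota^{-1}$, the functor $\Phi$ is isomorphic to the inclusion. ∎

## 7. Two applications

### Fibre functors

A *fibre functor* is a faithful normal unitary tensor functor $\mathscr R\to\operatorname{Hilb}$. A *Galois object* [DC] is a $\mathbb G$-$W^*$-algebra $A$ whose action is ergodic and integrable, and for which $A\rtimes\mathbb G$ is a type I factor. For compact quantum groups, the following correspondence is due to Bichon, De Rijdt and Vaes [BDV].

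**Corollary D.** *For every locally compact quantum group, fibre functors up to unitary monoidal isomorphism correspond bijectively to Galois objects up to equivariant isomorphism. The fibre functor of $A$ is*
$$K\mapsto\operatorname{Hom}_{\operatorname{Rep}^{\mathbb G}(A)}\big(L^2(A),L^2(A)\otimes K\big).$$

*Proof.* The formula $\mathcal H\triangleleft K=\mathcal H\otimes F(K)$ identifies unitary tensor functors $F:\mathscr R\to\operatorname{Hilb}$, up to isomorphism, with module structures on $\operatorname{Hilb}$, up to equivalence. The module category is reduced exactly when $F(L)\ne0$. By (2.2), this holds exactly when $F$ kills no nonzero object, that is, when $F$ is faithful.

By Theorem B(1) and B(3) with $X=\mathbb C$, such module categories correspond bijectively to isomorphism classes of algebras $A$ with two properties:

* $\operatorname{Rep}(A\rtimes\mathbb G)\simeq\operatorname{Hilb}$;
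* $L^2(A)$ is an irreducible object of $\operatorname{Rep}(A\rtimes\mathbb G)$.

The first says that $A\rtimes\mathbb G$ is a type I factor. By [Va, Theorem 5.3], the covariant representation $L^2(A)$ comes from a normal representation of $A\rtimes\mathbb G$ if and only if the action is integrable. Finally, (2.5) gives $\operatorname{End}L^2(A)=\rho_A(A^\alpha)$, so irreducibility means ergodicity. ∎

### Double commutants and centres

For an $\mathscr R$-module category $\mathscr C$, the *commutant* of $\mathscr R$ is $\mathscr R'=\operatorname{Fun}_{\mathscr R}(\mathscr C,\mathscr C)$. It acts on $\mathscr C$ from the left. The *double commutant* $\mathscr R''$ is the category of $\mathscr R'$-module endofunctors of $\mathscr C$. We write $\mathcal Z$ for the Drinfeld centre with unitary half-braidings.

**Corollary E.**

1. *For every nonzero reduced module category, $K\mapsto-\triangleleft K$ is an equivalence $\mathscr R\to\mathscr R''$.*
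2. *For every nonzero $\mathbb G$-$W^*$-algebra $D$, there is a tensor equivalence $\mathcal Z(\operatorname{Corr}^{\mathbb G}(D,D))\simeq\mathcal Z(\mathscr R)$.*

*Proof.* We need Theorem C for left modules. It follows by conjugating correspondences, once we know that the usual unitary $\overline{\mathcal H\boxtimes_N\mathcal K}\cong\overline{\mathcal K}\boxtimes_N\overline{\mathcal H}$ is equivariant. We recall why it is.

For right $N$-linear $x:L^2(N)\to\mathcal H$ and left $N$-linear $y:L^2(N)\to\mathcal K$, let $\ell(x):\mathcal K\to\mathcal H\boxtimes_N\mathcal K$ and $r(y):\mathcal H\to\mathcal H\boxtimes_N\mathcal K$ be the creation operators. The representation on the fusion is defined by the first formula below. The identity $r(y)x=\ell(x)y$ turns it into the second:
$$\begin{aligned}U_\boxtimes(\ell(x)\otimes1)U_{\mathcal K}^*&=(\ell\otimes\mathrm{id})\big(U_{\mathcal H}(x\otimes1)U_N^*\big),\\U_\boxtimes^*(r(y)\otimes1)U_{\mathcal H}&=(r\otimes\mathrm{id})\big(U_{\mathcal K}^*(y\otimes1)U_N\big).\end{aligned}$$
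The canonical implementation $U_N$ is self-conjugate [Va, §3], so conjugation interchanges these two formulas. This gives the required equivariance.

(1) By Theorem B, we may assume that $\mathscr C=\operatorname{Rep}(D\rtimes\mathbb G)$ with $D\neq0$. Then $\mathscr R'\simeq\mathscr T=\operatorname{Corr}^{\mathbb G}(D,D)$, acting by fusion. The category $\mathscr C$ is a nonzero full left $\mathscr T$-module subcategory of $\mathscr P$.

Apply the left-handed Theorem C with $M=N=\mathbb C$. It says that $K\mapsto-\otimes K$ is an equivalence from $\mathscr R$ to the category of $\mathscr T$-module functors $\mathscr C\to\mathscr P$. All these functors take values in $\mathscr C$, which proves (1).

(2) We use the standard argument from [EGNO, §7.16]. Consider the tensor category of $\mathscr T$-$\mathscr R$-bimodule endofunctors of $\mathscr C=\operatorname{Rep}(D\rtimes\mathbb G)$. Such an endofunctor is an object of $\operatorname{Fun}_{\mathscr R}(\mathscr C,\mathscr C)\simeq\mathscr T$ equipped with a unitary half-braiding. So this category is $\mathcal Z(\mathscr T)$.

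Exchanging the two sides and using (1), it is also the centre of $\mathscr R$ with the order of the tensor product reversed. The braiding identifies the latter with $\mathcal Z(\mathscr R)$. ∎

By [DR2], $\mathcal Z(\mathscr R)$ is the representation category of the Drinfeld double of $\mathbb G$. Part (2) extends that computation from $D=\mathbb C$ to every nonzero $D$.

Part (1) applies to every faithful normal unitary tensor functor from $\operatorname{Rep}(\mathbb G)$ to the bimodules over a factor, since the right modules over the factor then form a reduced module category. So $\operatorname{Rep}(\mathbb G)$ is its own double commutant in every such representation. The corresponding theorem for unitary fusion categories is due to Henriques and Penneys [HP].

## References

* **[BDV]** J. Bichon, A. De Rijdt, S. Vaes, *Ergodic coactions with large multiplicity and monoidal equivalence of quantum groups*, Comm. Math. Phys. 262 (2006).
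* **[DC]** K. De Commer, *Galois objects and cocycle twisting for locally compact quantum groups*, J. Operator Theory 66 (2011), 59–106.
* **[DCDR]** K. De Commer, J. De Ro, *Approximation properties for dynamical W\*-correspondences*, Adv. Math. (2024).
* **[DCY]** K. De Commer, M. Yamashita, *Tannaka–Kreĭn duality for compact quantum homogeneous spaces I*, Theory Appl. Categ. 28 (2013).
* **[DR1]** J. De Ro, *A categorical interpretation of Morita equivalence for dynamical von Neumann algebras*, arXiv, August 2024.
* **[DR2]** J. De Ro, *Equivariant Eilenberg–Watts theorems for locally compact quantum groups*, arXiv:2510.06206.
* **[EGNO]** P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor Categories*, AMS, 2015.
* **[GLR]** P. Ghez, R. Lima, J. E. Roberts, *W\*-categories*, Pacific J. Math. 120 (1985).
* **[HP]** A. Henriques, D. Penneys, *Bicommutant categories from fusion categories*, Selecta Math. 23 (2017).
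* **[JP]** C. Jones, D. Penneys, *Operator algebras in rigid C\*-tensor categories*, Comm. Math. Phys. 355 (2017).
* **[KV]** J. Kustermans, S. Vaes, *Locally compact quantum groups in the von Neumann algebraic setting*, Math. Scand. 92 (2003).
* **[Ne]** S. Neshveyev, *Duality theory for nonergodic actions*, Münster J. Math. 7 (2014).
* **[Os]** V. Ostrik, *Module categories, weak Hopf algebras and modular invariants*, Transform. Groups 8 (2003).
* **[Ri]** M. A. Rieffel, *Morita equivalence for C\*-algebras and W\*-algebras*, J. Pure Appl. Algebra 5 (1974).
* **[Sh]** E. Sherman, *Ostrik's theorem for operator algebras in a unitary tensor category*, arXiv:2611.13424.
* **[Va]** S. Vaes, *The unitary implementation of a locally compact quantum group action*, J. Funct. Anal. 180 (2001).
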